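\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}

\title[Dense basins for sectional-Anosov flows]
{A short proof of the denseness of basins for sectional-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bautista and Morales: a sectional-Anosov
flow on a compact $3$-manifold has finitely many hyperbolic attractors and
Lorenz-like singularities whose basins, taken together, are dense. The proof
rests on one estimate, for the distance to a union of basins multiplied by the
speed of the flow. It needs neither cross sections nor the sectional-Anosov
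connecting and closing lemmas, and it is valid in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
For an Axiom A flow, the points attracted by the finitely many hyperbolic
attractors fill an open and dense set. This is no longer so for the
{\em sectional-Anosov flows} \cite{m1}, a class which contains the geometric
Lorenz attractor along with the Anosov flows. In the Lorenz example there is no
hyperbolic attractor, and it is the stable manifold of the singularity that is
dense. After work of Carballo and Morales \cite{cm}, the denseness of the stable
manifolds of the singularities was obtained by Arbieto, Morales and Senos
\cite{ams} for three-dimensional vector fields near a transitive
sectional-Anosov flow with singularities. Bautista and Morales \cite{bm} then
showed that, in dimension three, hyperbolic attractors and singularities together
always attract a dense set. The purpose of this note is to derive their theorem
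directly from the expansion of area. We begin with the definitions.

Throughout, $M$ is a compact Riemannian manifold, which we may take to be
connected, and $X$ is a $C^1$ vector field pointing strictly inwards along the
(possibly empty) boundary. We write $X_t$ for its flow, $\Sing(X)$ for the set of
its zeros, or {\em singularities}, and
$$
M(X)=\bigcap_{t\geq0}X_t(M)
$$
for its {\em maximal invariant set}. The {\em omega-limit set} $\omega(x)$
consists of the accumulation points of $X_t(x)$ as $t\to\infty$, and the
{\em basin} of a set $A$ is $\{x\in M:\omega(x)\subset A\}$. A compact invariant
set $A$ is {\em transitive} if it is the omega-limit set of one of its points.
It is an {\em attractor} if, in addition, $A=\bigcap_{t\geq0}X_t(N)$ for a compact
neighborhood $N$ of $A$. It is {\em hyperbolic} if $T_AM$ is the continuous
invariant direct sum of a uniformly contracted bundle, the direction of $X$ and a
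uniformly expanded bundle.

\begin{defi}[\cite{memo}, \cite{m1}]
\label{sa}
The field $X$ is a {\em sectional-Anosov flow} if its singularities are hyperbolic
and there are a continuous invariant splitting $T_{M(X)}M=E^s\oplus E^c$, with
$\dim E^s\geq1$ and $\dim E^c\geq2$, and constants $K,\lambda>0$ such that, for
$x\in M(X)$ and $t\geq0$,
\begin{enumerate}
\item[(i)] $\|DX_t|_{E^s_x}\|\leq Ke^{-\lambda t}$;
\item[(ii)] $\|DX_t|_{E^s_x}\|\,\|(DX_t|_{E^c_x})^{-1}\|\leq Ke^{-\lambda t}$;
\item[(iii)] $|\det(DX_t|_P)|\geq K^{-1}e^{\lambda t}$ for each plane
$P\subset E^c_x$.
\end{enumerate}
\end{defi}

The conditions preceding (i) belong to the usual definition and are tacitly in
force in \cite{bm}. In particular $\Sing(X)$ is finite.

\begin{defi}
A singularity $\sigma$ of a sectional-Anosov flow is {\em Lorenz-like} if
$DX(\sigma)|_{E^c_\sigma}$ has an eigenvalue with negative real part.
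\end{defi}

In dimension three this is the familiar condition
$\lambda_2<\lambda_3<0<-\lambda_3<\lambda_1$ on the eigenvalues. Indeed, by (iii)
the eigenvalues $\lambda_1,\lambda_3$ along $E^c_\sigma$ have positive sum, and by
(ii) their real parts exceed the eigenvalue $\lambda_2$ along $E^s_\sigma$. So the
case $\dim M=3$ of the following statement is the main theorem of \cite{bm}. We do
not know of an earlier proof in higher dimensions.

\begin{theorem}
\label{main}
Let $X$ be a sectional-Anosov flow on a compact manifold $M$. Then $X$ has
finitely many hyperbolic attractors and Lorenz-like singularities such that the
union of their basins is dense in $M$.
\end{theorem}

Let $W^s(\Sing(X))$ be the union of the basins $W^s(\sigma)$ of the singularities.
The proof also identifies the part of $M$ that this set does not approach.

\begin{corollary}
\label{coro}
For a sectional-Anosov flow, the complement of the closure of $W^s(\Sing(X))$ is
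either empty or the basin of a hyperbolic attracting set.
\end{corollary}

The central step in \cite{bm} is to find $\delta>0$ such that every orbit outside
the closure of $W^s(\Sing(X))$ has its omega-limit set at distance at least
$\delta$ from the singularities. It is carried out by combining the
sectional-Anosov connecting lemma \cite{bm2}, the sectional-Anosov closing lemma
\cite{m2}, a theorem on strong stable manifolds \cite{m3} and the theory of
singular partitions \cite{ams}, \cite{bm1}. Related denseness results in any
dimension, for stable manifolds of periodic orbits, are due to Crovisier and Yang
\cite{cy} and to Ara\'ujo \cite{a}. They construct adapted cross sections and prove
that center-unstable discs grow to a definite size.

We keep from \cite{bm} the idea of looking for a uniform $\delta$, but use none of
these tools. We show that orbits are repelled by the whole closure of
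$W=W^s(\Sing(X))$, and likewise by the closure of any larger union of basins $W$
(Lemma \ref{key}). The reason is that
$$
\rho(x)=d(x,W)\,\|X(x)\|
$$
behaves like the area of a parallelogram tangent to $E^c$, so that it has to grow
while it is small. Reading area as transverse length times speed is standard in
this subject \cite{appv}, \cite{mpp}, and the comparison of distances with
$\|X\|$ goes back to Liao (see \cite{ww}). Our point is to apply them to the
distance from an invariant set. This distance is defined everywhere, so no curve
has to be followed past a singularity. As $\delta$ does not depend on $W$, the same
lemma gives both the finiteness and the denseness in Theorem \ref{main}.

The lemma is proved in Section \ref{prelim}, after some standard material.
The theorem and the corollary are deduced in Section \ref{proofs}.

\section{Preliminaries}
\label{prelim}

\noindent
From now on $X$ is a sectional-Anosov flow. The closure, the interior and the open
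$\delta$-neighborhood of a set $A$ are written $\Cl(A)$, $\Int(A)$ and
$B_\delta(A)$. The compact sets $X_t(M)$ are neighborhoods of $M(X)$ which decrease
to $M(X)$. In particular each map $X_{-t}$ is defined near $M(X)$.

For a compact set $N$, let $\omega(N)$ be the set of limits of sequences
$X_{t_k}(x_k)$ with $x_k\in N$ and $t_k\to\infty$. It is compact and invariant, and
it contains every invariant subset of $N$. A nonempty set $A$ is {\em attracting}
if $A=\omega(N)$ for a compact neighborhood $N$ of $A$. In that case
$A=\bigcap_{t\geq0}X_t(N)$, so a transitive attracting set is an attractor. The
basin of $A$ is the open set of points whose positive orbit meets $\Int(N)$. A
compact invariant subset $H$ of the basin lies in $A$, since its points reach $N$
in bounded time and so $H=\omega(H)\subset\omega(N)$.

We quote two basic properties of the splitting.

\smallskip
\noindent
{\em Extension of the splitting} (\cite[Propositions 3.1 and 3.2]{am}; see
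\cite[\S2.2]{a} for the present setting). The splitting $E^s\oplus E^c$ extends
continuously to a positively invariant open neighborhood $U$ of $M(X)$ in such a
way that $\|DX_t|_{E^s_x}\|\to0$ as $t\to\infty$, uniformly in $x\in U$. Moreover,
there is $T>0$ such that the cones
$$
C_x=\{v^s+v^c\in E^s_x\oplus E^c_x:\|v^s\|\leq\|v^c\|\}
$$
satisfy $DX_t(C_x)\subset C_{X_t(x)}$ for $x\in U$ and $t\geq T$.

\smallskip
\noindent
{\em Hyperbolic lemma} (\cite{mpp}; see \cite[\S1.1]{a} or \cite{zz} for arbitrary
dimension). A compact invariant subset of $M(X)$ without singularities is
hyperbolic.

\smallskip
The first two lemmas are known, and we include their short proofs.

\begin{lemma}
\label{minimal}
An attracting set $A$ which contains no singularity and no smaller attracting set
is a hyperbolic attractor.
\end{lemma}

\begin{proof}
By the hyperbolic lemma, only transitivity has to be checked. An
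{\em $\epsilon$-chain} is a sequence of orbit segments of duration at least $1$,
each starting within $\epsilon$ of the end of the previous one. We use two facts
from Conley \cite[Chapter II, \S\S5--6]{c}. An attracting set of the flow
restricted to $A$ is an attracting set of $X$, so here it equals $A$. And if a flow
on a compact metric space has no proper attracting set, then any two points are
joined by $\epsilon$-chains for all $\epsilon>0$.

Given $x,y\in A$, we can therefore form a bi-infinite $\epsilon$-chain in $A$ from
the negative orbit of $x$, a chain from $x$ to $y$, and the positive orbit of $y$.
The shadowing lemma for hyperbolic sets \cite[\S1.5]{p} says that, given $\eta>0$,
for small $\epsilon$ any such chain is followed within distance $\eta$ by a full
orbit, up to an increasing change of time. For small $\eta$ this orbit lies in the
neighborhood $N$ defining $A$, hence in $A$. Thus there are orbits in $A$ passing
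arbitrarily near $x$ and later arbitrarily near $y$. By Baire's theorem $A$ is
transitive.
\end{proof}

\begin{lemma}
\label{direction}
\begin{enumerate}
\item[(a)] $X(x)\in E^c_x$ for all $x\in M(X)$.
\item[(b)] Let $N$ be compact and disjoint from $W^s(\Sing(X))$. For all large $s$
and all $y\in X_s(N)$ we have $y\in U$ and $X(y)\in C_y$.
\item[(c)] If a singularity $\sigma$ is not Lorenz-like, then $W^s(\sigma)$ is
nowhere dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $M(X)$ the $E^s$-component $X^s$ of $X$ is bounded and satisfies
$X^s(x)=DX_t\,X^s(X_{-t}(x))$. Let $t\to\infty$ and use (i).

(b) For $x\in N$ the connected set $\omega(x)$ is not a singularity, so it contains
a regular point. By (a), the positive orbit of $x$ meets the open set
$\{y\in U:\|X^s(y)\|<\|X^c(y)\|\}$. By compactness this happens within a time
independent of $x\in N$. Now use the invariance of the cones.

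(c) Let $D$ be a closed local stable disc of $\sigma$. By hypothesis it is tangent
to $E^s_\sigma$. If a point of $\partial D$ belonged to $M(X)$, then by (a) the
vectors $X/\|X\|$ along its positive orbit would accumulate on a unit vector of
$E^s_\sigma\cap E^c_\sigma$, which is impossible. So $\partial D$ misses $M(X)$,
and hence misses $X_\tau(M)$ for some $\tau$. For $x\in W^s(\sigma)$, the half
orbit $\{X_t(x):t\geq\tau\}$ meets $D$ but not $\partial D$, so it lies in $D$.
Thus $W^s(\sigma)\subset X_\tau^{-1}(D)$, a closed set with empty interior.
\end{proof}

We come to the main step, for which the following term is convenient.

\begin{defi}
A set $W\subset M$ is {\em saturated} if it contains $\Sing(X)$ and if $x\in W$ and
$\omega(y)=\omega(x)$ imply $y\in W$.
\end{defi}

Such a set is a union of orbits and contains $W^s(\Sing(X))$. The open set
$M\setminus\Cl(W)$ is positively invariant, because the flow moves boundary points
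inside at once and $X_t$ is an open map on $M\setminus\partial M$.

\begin{lemma}
\label{key}
There is $\delta>0$ such that $\omega(N)\cap B_\delta(W)=\emptyset$ for every
saturated set $W$ and every compact set $N\subset M\setminus\Cl(W)$.
\end{lemma}

\begin{proof}
Otherwise there are saturated sets $W_n$ and compact sets
$N_n\subset M\setminus\Cl(W_n)$ such that $\omega(N_n)$ meets $B_{1/n}(W_n)$. Put
$$
\rho_n(x)=d(x,W_n)\,\|X(x)\|,\qquad \mu_n(s)=\min_{x\in N_n}\rho_n(X_s(x)).
$$

\smallskip
\noindent
{\em Step 1: points where $\rho_n$ has failed to grow.}
The function $\mu_n$ is continuous and positive on $[0,\infty)$, and
$\ell_n=\liminf_{s\to\infty}\mu_n(s)<\kappa/n$, where $\kappa=\max\|X\|$. There are
arbitrarily large $s$ such that
$$
\mu_n(s)<\kappa/n\qquad\mbox{and}\qquad
\mu_n(s)\leq2\mu_n(s-t)\quad\mbox{for }0\leq t\leq n.
$$
Indeed, if $\ell_n>0$, take $s$ large with $\mu_n(s)$ close to $\ell_n$. If
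$\ell_n=0$, take a minimum point of $\mu_n$ on a long interval $[0,S]$. Fix such an
$s\geq n$, so large that Lemma \ref{direction}(b) applies to $N_n$ from time $s-n$
on, and let $y_n$ minimize $\rho_n$ on $X_s(N_n)$. Then $\rho_n(y_n)\to0$ and, for
$0\leq t\leq n$,
\begin{equation}
\label{past}
\rho_n(X_{-t}(y_n))\geq\tfrac12\rho_n(y_n),\qquad
X(X_{-t}(y_n))\in C_{X_{-t}(y_n)}.
\end{equation}
Write $d_n=d(y_n,W_n)>0$. Passing to a subsequence, we may assume that
$$
y_n\to p\in M(X),\qquad \frac{X(y_n)}{\|X(y_n)\|}\to e\in T_pM,\qquad
\frac{\|X(y_n)\|}{d_n}\to q\in[0,\infty].
$$
We have $d_n\to0$. This follows from $\rho_n(y_n)\to0$ if $X(p)\neq0$, and from
$p\in W_n$ if $X(p)=0$.

For $t\geq0$ let $L_t=DX_{-t}(p)$. Since the flow preserves $X$,
\begin{equation}
\label{speed}
L_te=\lim_{n\to\infty}\frac{X(X_{-t}(y_n))}{\|X(y_n)\|}.
\end{equation}
By (\ref{past}) this vector lies in the cone, that is,
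$\|L_te^s\|\leq\|L_te^c\|$. Then (ii) gives
$\|e^s\|\leq Ke^{-\lambda t}\|e^c\|$ for all $t\geq0$, so $e\in E^c_p$.

\smallskip
\noindent
{\em Step 2: rescaling.}
We work in the exponential chart at $p$. Let $Q\subset T_pM$ be the set of all
limits
$$
v=\lim_{n\to\infty}\frac{z_n-y_n}{d_n}\qquad\mbox{with }z_n\in W_n.
$$
Choosing $z_n\in W_n$ with $d(y_n,z_n)<2d_n$ and passing to a last subsequence, we
arrange that $Q\neq\emptyset$. Let $v\in Q$ be given by $(z_n)$, and fix $t\geq0$.
Since $X_{-t}(z_n)\in W_n$ and $X_{-t}$ is $C^1$ near $p$,
$$
\frac{d(X_{-t}(y_n),W_n)}{d_n}\leq\frac{d(X_{-t}(y_n),X_{-t}(z_n))}{d_n}
\longrightarrow\|L_tv\|.
$$
Together with (\ref{past}) and (\ref{speed}) this yields
\begin{equation}
\label{lower}
\|L_tv\|\,\|L_te\|\geq\tfrac12\qquad\mbox{for all }v\in Q\mbox{ and }t\geq0.
\end{equation}
On the other hand, if $\|v\wedge w\|$ denotes the area of the parallelogram spanned
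by $v$ and $w$, then (iii) says that
\begin{equation}
\label{area}
\|L_tv\wedge L_tw\|\leq Ke^{-\lambda t}\|v\wedge w\|
\qquad\mbox{for all }v,w\in E^c_p\mbox{ and }t\geq0.
\end{equation}
We show that (\ref{lower}) and (\ref{area}) are incompatible.

\smallskip
\noindent
{\em Step 3: the case $q=\infty$.}
We claim that $Q$ is invariant under translation by $E^s_p$ and by $\mathbb{R}e$.
Let $v\in Q$ be given by $(z_n)$.

Given $w\in E^s_p$, extend it to a continuous vector field tangent to $E^s$ near
$p$. For large $n$, Peano's theorem provides an integral curve
$\gamma_n:[0,d_n]\to U$ of this field starting at $z_n$, and
$\gamma_n(d_n)=z_n+d_nw+o(d_n)$. The length of $X_t\circ\gamma_n$ tends to $0$ as
$t\to\infty$, so the two ends of $\gamma_n$ have the same omega-limit set. Hence
$\gamma_n(d_n)\in W_n$ and $v+w\in Q$.

Given $a\in\mathbb{R}$, put $\tau_n=a\,d_n/\|X(y_n)\|$. Since $q=\infty$ and
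$X(z_n)=X(y_n)+O(d_n)$, we have $\tau_n\to0$ and $X(z_n)/\|X(y_n)\|\to e$.
Therefore
$$
\frac{X_{\tau_n}(z_n)-z_n}{d_n}
=a\int_0^1DX_{r\tau_n}(z_n)\frac{X(z_n)}{\|X(y_n)\|}\,dr\longrightarrow ae.
$$
As $X_{\tau_n}(z_n)\in W_n$, we get $v+ae\in Q$, and the claim is proved.

By the claim there is $v\in Q\cap E^c_p$. For each $t\geq0$ choose $a$ so that
$L_t(v+ae)$ is orthogonal to $L_te$. Since $v+ae\in Q$, (\ref{lower}) and
(\ref{area}) give
$$
\tfrac12\leq\|L_t(v+ae)\|\,\|L_te\|=\|L_tv\wedge L_te\|
\leq Ke^{-\lambda t}\|v\wedge e\|,
$$
which is false for large $t$.

\smallskip
\noindent
{\em Step 4: the case $q<\infty$.}
Now $X(p)=0$, because $d_n\to0$. Let $F^-$ and $F^+$ be the stable and unstable
spaces of this hyperbolic singularity. The splitting $E^s_p\oplus E^c_p$ is
invariant and $E^s_p\subset F^-$, so $E^c_p=(F^-\cap E^c_p)\oplus F^+$. Write
$e=e^-+e^+$ accordingly.

Since $DX(p)$ is invertible, $y_n-p=DX(p)^{-1}X(y_n)+o(\|X(y_n)\|)$. Hence
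$(p-y_n)/d_n$ converges to $u=-q\,DX(p)^{-1}e$. For each $w\in F^-$ the local
stable manifold of $p$, which lies in every $W_n$, contains points
$p+d_nw+o(d_n)$. Thus $u+F^-\subset Q$, and so there is $v\in Q\cap F^+$. If
$\theta>0$ is the angle between $F^-$ and $F^+$, then (\ref{lower}) gives
$$
\tfrac12\leq\|L_tv\|\,\|L_te\|
\leq\|L_tv\|\,\|L_te^+\|+\frac{\|L_tv\wedge L_te^-\|}{\sin\theta}.
$$
As $t\to\infty$ the first term on the right tends to $0$ because $v,e^+\in F^+$,
and the second tends to $0$ by (\ref{area}). This is again a contradiction.
\end{proof}

\begin{lemma}
\label{dual}
If a saturated set $W$ is not dense, then $M\setminus\Cl(W)$ is the basin of an
attracting set disjoint from $W$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{key}, and let $N=M\setminus B_{\delta/2}(W)$ and
$A=\omega(N)$. That lemma gives $A\subset M\setminus B_\delta(W)\subset\Int(N)$.
Applied to a single point $x\notin\Cl(W)$, it gives $\omega(x)\subset N$, whence
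$\omega(x)\subset A$. So $A$ is an attracting set whose basin contains
$M\setminus\Cl(W)$. The points of $W$ have their omega-limit sets in $\Cl(W)$, so
the basin misses $W$. Being open, it misses $\Cl(W)$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{coro}}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{A}$ be the family of attracting sets without singularities. For
$A\in\mathcal{A}$ the complement of the basin of $A$ is closed and saturated, so
Lemma \ref{key} with $N=A$ shows that this basin contains $B_\delta(A)$. Two
members of $\mathcal{A}$ at Hausdorff distance less than $\delta$ therefore lie in
each other's basin, and so they coincide. Since the space of nonempty compact
subsets of $M$ is compact, $\mathcal{A}$ is finite.

Let $A_1,\dots,A_k$, with $k\geq0$, be the members of $\mathcal{A}$ that are
minimal for inclusion. They are hyperbolic attractors by Lemma \ref{minimal}. The
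union $W$ of their basins and of $W^s(\Sing(X))$ is saturated. If it were not
dense, Lemma \ref{dual} would give a member of $\mathcal{A}$ disjoint from $W$.
But every member of $\mathcal{A}$ contains some $A_i$, and $A_i\subset W$. Hence
$W$ is dense. By Lemma \ref{direction}(c), it remains dense after removing the
basins of the finitely many singularities that are not Lorenz-like.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
If $W=W^s(\Sing(X))$ is not dense, apply Lemma \ref{dual} to it. The resulting
attracting set has no singularities, so the hyperbolic lemma applies.
\end{proof}

\end{document}
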